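# Sparse Quantum State Preparation with Optimal Circuit Depth for Any Number of Ancillary Qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the space-time trade-off of sparse quantum state preparation. With $m$ ancillary qubits and single- and two-qubit gates, the worst-case depth needed to prepare an $n$-qubit state with $d$ nonzero amplitudes exactly is
$$\Theta\!\left(\log(nd)+\frac{nd}{(n+m)\log(nd)}\right)$$
for all $2\le d\le 2^n$ and all $m\ge0$. The best previous trade-off requires $m\ge 6n$, and its space-dependent term is larger by a factor $\Omega(\log(nd))$. In particular, the minimum depth $\Theta(\log(nd))$ is reached with $O(nd/\log^2(nd))$ ancillas, and the optimal depth without ancillas is $\Theta(\log n+d/\log(nd))$. We apply the constructions to sparse quantum random access memories and to Hamiltonian simulation.

---

The cost of loading classical data into a quantum computer depends on how much workspace is available. For arbitrary $n$-qubit states this dependence is known: with $m$ ancillas the optimal depth is $\Theta(n+2^n/(n+m))$ [2,3]. For states with only $d$ nonzero amplitudes, Zhang, Li and Yuan [1] showed that the minimum depth is $\Theta(\log(nd))$ and reached it with $O(nd\log d)$ ancillas. They left the optimal space-time trade-off open.

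Later work narrowed the gap. Zhang and Yuan [4] treated intermediate values of $m$, and Refs. [5,6] reduced the gate count. The best depth trade-off so far is due to Luo, Li and Li [7] (see also the review [8]). They noted that the lower bounds of Refs. [1,6] combine to the expression in the abstract, and asked whether the remaining gap can be closed. Recent trade-offs for sparse Boolean oracles also leave logarithmic gaps [9].

Here we construct circuits that meet the lower bound for every $n$, $d$ and $m$. Table I compares the results.

**Table I.** Exact preparation of $n$-qubit, $d$-sparse states, with $L=\log(nd)$.

| Reference | Ancillas $m$ | Depth |
|---|---|---|
| [1] | $O(nd\log d)$ | $\Theta(L)$ |
| [7] | $O(nd/\log d)$ | $\Theta(L)$ |
| **This work** | $O(nd/L^2)$ | $\Theta(L)$ |
| [6], from the gate count | $0$ | $O(n+nd/\log n)$ |
| [10] | $\max(0,d-n)$ | $O(n+d)$ |
| **This work** | $0$ | $\Theta(L+d/L)$ |
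| [4] | $\Omega(n)$ | $O\big(L+\frac{nd\log d\log m}{m}\big)$ |
| [7] | $\ge 6n$ | $O\big(L+\frac{nd\log m}{m\log(m/n)}\big)$ |
| **This work** | any | $\Theta\big(L+\frac{nd}{(n+m)L}\big)$ |

***Circuit model.—*** A state is $d$-sparse if it has the form
$$|\psi\rangle=\sum_{x\in S}\psi_x|x\rangle,\qquad S\subseteq\{0,1\}^n,\quad |S|\le d .$$
Circuits consist of arbitrary single- and two-qubit gates, with no connectivity constraint and no measurements. Ancillas start and end in $|0\rangle$. As in Ref. [1], the circuit is compiled beforehand from the classical description of $|\psi\rangle$.

Let $T(n,d,m)$ be the least depth in which every $d$-sparse $n$-qubit state can be prepared exactly with $m$ ancillas. Logarithms have base 2, and we write
$$L=\log(nd),\qquad Q=n+m,\qquad k=\lceil\log d\rceil+2,\qquad K=2^k .$$
For $2\le d\le2^n$ we have $1\le L\le 2n$ and $4d\le K<8d$. We use four known results.

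- **Fact 1** ([3], Theorem 2). Any $j$-qubit state can be prepared in depth $O(j+2^j/(j+m))$ with $m\ge0$ ancillas.
- **Fact 2** ([2], Lemma 12, as restated in [3]). The same bound holds for any $j$-qubit uniformly controlled gate $\sum_a|a\rangle\langle a|\otimes U_a$ with single-qubit $U_a$.
- **Fact 3** [11]. The $j$-qubit Toffoli gate, and hence $I-2|0^j\rangle\langle0^j|$, has depth $O(\log j)$ with one ancilla and $O(\log^2 j)$ with none.
- **Fact 4** [12]. Any $j$-qubit unitary can be implemented with $O(4^j)$ gates and no ancillas.

***Sparse quantum state preparation.—*** Our main result is the following.

**Theorem 1 (Optimal trade-off).** *For all $n\ge1$, $2\le d\le2^n$ and $m\ge0$,*
$$T(n,d,m)=\Theta\!\left(\log(nd)+\frac{nd}{(n+m)\log(nd)}\right),$$
*with absolute implied constants.*

Thus $\lceil nd/L^2\rceil$ ancillas suffice for depth $O(L)$, and depth $O(L)$ requires $\Omega(nd/L^2)$ qubits in total. No ancillas are needed for this depth when $d=O(\log^2n)$.

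The proof uses two general tools, both proved in Sec. I of the Supplementary material. The first lets us choose the sparsity that suits the available space. It is based on Householder reflections, which Ref. [13] applied to sparse isometries.

**Lemma 1 (Splitting).** *For $2\le s\le d$,*
$$T(n,d,m+1)=O\!\left(\tfrac ds\,[T(n,s,m)+\log Q]\right),\qquad T(n,d,m)=O\!\left(\tfrac ds\,[T(n,s,m)+\log^2 Q]\right).$$

The second gives each string in $S$ a short label. It is the hash-and-displace method of Refs. [14,15], used with linear hash functions.

**Lemma 2 (Perfect hashing).** *Let $\boxplus$ be any abelian group operation on $\{0,1\}^k$. Let $f,g:\mathbb F_2^n\to\mathbb F_2^k$ be independent uniformly random linear maps. With probability greater than $1/2$, there is a table $E:\{0,1\}^k\to\{0,1\}^k$ such that*
$$h(x)=f(x)\boxplus E(g(x))$$
*is injective on $S$.*

We give three preparation protocols: one for logarithmic depth, one for small $d$ without ancillas, and one for $d$ much larger than $Q$. Section V combines them, through Lemma 1, to cover all parameters.

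***Preparation in logarithmic depth.—*** The first protocol rests on two subroutines (Sec. II). A *borrowed* qubit may start in any state and is returned unchanged.

**Lemma 3 (Tall matrices).** *Let $N\ge4$, and let $M$ be a binary matrix with at most $N$ rows and $\rho\le\sqrt N$ columns. The map $|x\rangle|y\rangle\mapsto|x\rangle|y\oplus Mx\rangle$ has a CNOT circuit of depth $O(\log N+\rho/\log N)$ with $3N$ borrowed qubits.*

**Lemma 4 (Shallow memory).** *For any table $F:\{0,1\}^k\to\{0,1\}^w$ with $w=O(n)$, the map $|a\rangle|y\rangle\mapsto|a\rangle|y\oplus F(a)\rangle$ has depth $O(L)$ with $O(n+nd/L^2)$ ancillas.*

Both use Lupanov's idea of tabulating all parities of a few bits [16]. Reference [17] gives the corresponding trade-off for square matrices, and similar table lookups appear in Refs. [9,18]. We prove the versions we need.

**Theorem 2 (Logarithmic depth).** *There is a constant $C_0$ such that $T(n,d,m)=O(L)$ whenever $m\ge C_0(n+nd/L^2)$.*

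*Proof.* Take $h$ from Lemma 2 with $\boxplus=\oplus$. Prepare $\sum_x\psi_x|h(x)\rangle$ in a $k$-qubit index register by Fact 1, using $\lceil nd/L^2\rceil$ further ancillas. The depth is $O(k+L^2/n)=O(L)$. Lemma 4, applied to the table $h(x)\mapsto x$, then gives $\sum_x\psi_x|h(x)\rangle|x\rangle$.

It remains to erase the index. To compute $f(x)$, divide $x$ into $\lceil n/k\rceil$ blocks of at most $k$ bits. Each block writes its contribution to $f(x)$ into $k$ fresh qubits in $k$ layers of CNOT gates. Binary trees then add the contributions. This takes depth $O(k+\log n)$ and $O(n)$ ancillas, and $g(x)$ is computed in the same way. Add $f(x)$ to the index register, add $E(g(x))$ by Lemma 4, and uncompute $f(x)$ and $g(x)$. All ancillas are now zero. $\square$

***Preparation with few ancillas.—*** When $m\ll n$, the output qubits must also serve as workspace. For small $d$, most of them are linear functions of a few others, so Lemma 3 applies (Sec. II).

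**Lemma 5 (Few amplitudes).** *If $d\le n^{1/3}$, then $T(n,d,0)=O(\log n+d/\log n)$.*

For $d$ superpolynomial in $Q$ there is a further difficulty. The position of a gate carries only $O(\log Q)$ bits, whereas Theorem 1 can require each gate to carry $\Omega(\log d)$ bits about the support. We therefore store table entries in rotation angles (Sec. III).

**Lemma 6 (Phase memory).** *Let $w=O(k)$. Divide $w$-bit words into $O(1)$ blocks of at most $\lfloor k/16\rfloor+1$ bits, and let $\boxplus$ be blockwise modular addition. For any $F:\{0,1\}^k\to\{0,1\}^w$ and $m\ge0$, the map $|a\rangle|y\rangle\mapsto|a\rangle|y\boxplus F(a)\rangle$ can be implemented exactly with $m$ ancillas in depth*
$$O\!\left(\sqrt K+\frac K{k+m}\right).$$

Reading an angle to many bits normally requires applying it many times. We avoid this repetition by placing the angles on a finite plane. Each angle can be recovered from every line through its point, and these lines are otherwise disjoint. One pass over the points and lines therefore applies any required multiple of the angle.

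To write all $n$ output qubits in parallel, we need about $n/k$ address registers, and there is no spare room for them. We choose a basis in which many disjoint groups of output qubits each identify $x\in S$. One half of the output register can then address the other half (Sec. IV).

**Lemma 7 (In-place preparation).** *If $k\le n/4$, then for every $m\ge0$,*
$$T(n,d,m)=O\!\left(n^2+\sqrt d+\frac{nd}{Q\log d}\right).$$

***QRAMs.—*** The two memories also give a sparse quantum random access memory (Sec. VII).

**Theorem 3 (Sparse QRAM).** *Let $\mathcal D:\{0,1\}^n\to\{0,1\}^w$, with $w=O(n)$, be nonzero on at most $d$ inputs. For a sufficiently large constant $C$ and all $m\ge Cn$, the map $|x\rangle|y\rangle\mapsto|x\rangle|y\oplus\mathcal D(x)\rangle$ has depth $O(L+nd/(mL))$ with $m$ ancillas.*

Depth $O(L)$ thus takes $O(n+nd/L^2)$ ancillas, compared with $O(ndw)$ in Ref. [1]. For $w=1$, the bound of Ref. [9] is $O\big(\frac{n^2\log n\log d}{n+m}+\log n+\frac{nd}{m}\big)$, with a logarithmic refinement given $\Theta(n)$ further ancillas. That bound also covers $m<n$, which Theorem 3 does not.

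***Hamiltonian simulation.—*** Let $H=\sum_{p=0}^{P-1}\alpha_pV_p$, where $2\le P\le4^n$, $\alpha_p>0$, and each $V_p$ is an $n$-qubit Pauli string with a sign $\pm1$. Put $\alpha=\sum_p\alpha_p$. Storing the strings in the memory of Theorem 3 gives the following (Sec. VII).

**Theorem 4 (Hamiltonian simulation).** *For a sufficiently large constant $C$ and $m\ge Cn$ ancillas, $e^{-iHt}$ can be simulated to precision $\varepsilon$ in depth*
$$O\!\left(\Big[\log(nP)+\frac{nP}{m\log(nP)}\Big]\big(\alpha t+\log(1/\varepsilon)\big)\right).$$

For Pauli sums, the depth obtained in Ref. [1] with $O(nP)$ qubits is therefore available with $O(n+nP/\log^2(nP))$ qubits.

***Discussions.—*** Theorem 1 fixes the worst-case depth of exact sparse state preparation up to a constant factor, which we have not tried to optimize.

Continuous angles matter when $d$ is superpolynomial in $Q$. A gate from a fixed finite set carries only $O(\log Q)$ bits, so Lemma 6 does not transfer to Clifford+$T$ circuits. The lemma is also consistent with the conditional size bound $\Omega(nd/\log Q)$ of Ref. [6], which allows only $O(d)$ free angles. We have not addressed restricted connectivity or the dependence on precision over a discrete gate set.

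---

# Supplementary material

For bounded $n$, Fact 4 gives constant depth. We therefore assume that $n$, and hence $L$, exceeds a sufficiently large absolute constant.

We use some standard reversible circuits. Binary trees make $r$ copies of a bit, or compute the parity or AND of $r$ bits, in depth $O(\log r)$ with $O(r)$ ancillas. The one-hot encoding of a $j$-bit string takes depth $O(j)$ and $O(2^j)$ ancillas: make $2^i$ copies of bit $i$, then evaluate the decoding tree level by level. Unspecified table entries are zero.

## I. Splitting and hashing

*Proof of Lemma 1.* We map $|\psi\rangle$ to $|0^n\rangle$ and then reverse the circuit. Partition $S\setminus\{0^n\}$ into at most $\lceil d/(s-1)\rceil\le3d/s$ sets $S_i$, each of size at most $s-1$. Process these sets in turn.

Let $|\phi\rangle$ be the projection of the current state onto the span of $S_i\cup\{0^n\}$. Choose $\gamma$ so that $|\chi\rangle=e^{i\gamma}\|\phi\|\,|0^n\rangle$ has real inner product with $|\phi\rangle$. If $\phi=\chi$, do nothing. Otherwise put
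$$|v\rangle=\frac{|\phi\rangle-|\chi\rangle}{\|\phi-\chi\|}.$$
Since $\|\phi-\chi\|^2=2\langle\phi-\chi|\phi\rangle$, the reflection $I-2|v\rangle\langle v|$ sends $|\phi\rangle$ to $|\chi\rangle$. It fixes every basis state outside $S_i\cup\{0^n\}$. After all sets have been processed, the state is $|0^n\rangle$ up to a phase, which one gate removes.

The state $|v\rangle$ is $s$-sparse, so a circuit $V$ of depth at most $T(n,s,m)$ prepares $|v,0^m\rangle$. Then
$$V\big(I-2|0^Q\rangle\langle0^Q|\big)V^\dagger=I-2|v,0^m\rangle\langle v,0^m| .$$
When the ancillas are zero, this applies the required reflection and leaves them zero. The two versions of Fact 3 give the two bounds. $\square$

*Proof of Lemma 2.* A random linear map sends two distinct strings to the same value with probability $1/K$. Hence $(f,g)$ fails to be injective on $S$ with probability at most $d^2/(2K^2)\le1/32$.

Let $B_1,B_2,\dots$ be the nonempty fibres of $g$ on $S$, in order of nonincreasing size. Then
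$$\mathbb E\sum_i|B_i|^2\le d+\frac{d^2}K\le\frac{5K}{16}.$$
By Markov's inequality, with probability at least $1-\frac1{32}-\frac5{16}>\frac12$, the pair $(f,g)$ is injective on $S$ and $\sum_i|B_i|^2<K$.

Assume both events hold. Then $f$ is injective on each $B_i$, so $h$ is injective there for any $E$. Choose the value of $E$ for $B_1,B_2,\dots$ in order. Each pair $x\in B_i$, $x'\in B_j$ with $j<i$ forbids one value. The number of forbidden values is at most
$$|B_i|\sum_{j<i}|B_j|\le\sum_{j<i}|B_j|^2<K,$$
so an allowed value remains. $\square$

## II. Tall matrices and shallow memory

*Proof of Lemma 3.* Put $t=\lfloor\frac12\log N\rfloor$ and $c=\lceil\rho/t\rceil$. Divide $x$ into $c$ chunks of at most $t$ bits. First suppose that the work qubits start at zero.

*Stage 1.* Give each chunk $2^t$ work qubits, labelled by $p\in\{0,1\}^t$. Add bit $i$ of the chunk to the qubit labelled by the unit vector $e_i$. Then, for $i=1,\dots,t$, add qubit $p$ to qubit $p+e_i$ for all $p$ with $p_i=0$. After these $t+1$ layers, qubit $p$ holds the parity of the chunk bits selected by $p$. There are $c2^t\le\rho\sqrt N\le N$ such parity qubits.

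*Stage 2.* Each bit of $Mx$ is the sum of $c$ parity qubits, one per chunk. If a parity qubit is needed by $r$ rows, copy it to $\lceil r/c\rceil$ carrier qubits and assign at most $c$ of these rows to each carrier. The values $r$ sum to at most $Nc$, so there are at most $2N$ carriers. The depth is $O(\log N)$.

*Stage 3.* Add each carrier to its assigned bits of $y$. These CNOT gates form a bipartite graph of maximum degree at most $c$. By König's edge-colouring theorem they fit into $c$ layers. Finally, undo stages 2 and 1.

The circuit has depth $O(\log N+c)$ and uses at most $3N$ work qubits.

Now let the work qubits start in an arbitrary basis state $z$. By linearity, the circuit acts as
$$(x,z,y)\mapsto(x,\,z,\,y\oplus Mx\oplus M'z)$$
for some matrix $M'$. The qubits of $x$ occur only as controls. Running the circuit again with the gates controlled by $x$ deleted therefore adds exactly $M'z$ and cancels the unwanted term. This is the usual cancellation for borrowed qubits [19]. $\square$

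*Proof of Lemma 4.* Let $\rho$ be the largest power of two not exceeding $\min(K,L^2)$. Write $a=(a',a'')$, where $a'$ has $\log\rho$ bits. Let $M$ be the matrix whose column $a'$ lists the words $F(a',a'')$ for all $a''$. Its number of rows is
$$wK/\rho\le w+2wK/L^2 .$$
Choose $N=\Theta(n+nd/L^2)$ at least this large and at least $nd/L^2=2^L/L^2$. Then $\log N=\Theta(L)$ and, for large $L$, $\rho\le L^2\le\sqrt N$.

Compute the one-hot encoding of $a'$ and multiply it by $M$ using Lemma 3. This writes the $K/\rho$ candidate words into fresh qubits in depth $O(L+\rho/L)=O(L)$.

Next compute the one-hot encoding of $a''$ and make $w$ copies of each of its bits. AND these copies with the corresponding candidate words, and add the results to $y$ through $w$ parity trees. Only $F(a',a'')$ contributes. Uncompute all intermediate values. Every step has depth $O(L)$ and uses $O(N)$ ancillas. $\square$

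*Proof of Lemma 5.* The support $S$ spans a subspace of $\mathbb F_2^n$ of dimension $\rho\le d$. The case $\rho=0$ is trivial. Otherwise there are $\rho$ pivot coordinates that determine all other coordinates linearly on this subspace.

Prepare the corresponding sparse state on the pivot qubits by Theorem 2. This takes depth $O(\log n)$ and $O(\rho d)=O(n^{2/3})$ ancillas. The remaining output qubits are still zero and supply these ancillas.

Divide the nonpivot qubits into five parts of size at most $N=\lceil n/5\rceil$, and write each part using Lemma 3. For large $n$ we have $\rho\le\sqrt N$, and at least $n-\rho-N\ge3N$ qubits in the other parts can be borrowed. The total depth is $O(\log n+d/\log n)$. $\square$

## III. Phase memory

*Proof of Lemma 6.* There are $O(1)$ blocks, so it suffices to treat one. Suppose it has $\beta+1$ bits, where $0\le\beta\le k/16$, and put $B=2^\beta$. We must add $F(a)$ modulo $2B$.

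*Stage 1: reduction to phases.* In the Fourier basis of the target [20], the addition is the diagonal map
$$|a\rangle|y\rangle\mapsto e^{iy\theta_a}|a\rangle|y\rangle,\qquad \theta_a=\pi F(a)/B .$$
The phase depends only on $y$ modulo $2B$. Label the residues by
$$y=(-1)^\tau u-\tau,\qquad \tau\in\{0,1\},\quad 0\le u<B,$$
so that $y$ takes each value in $\{-B,\dots,B-1\}$ once. By Fact 4, the Fourier transform, this relabelling and their inverses cost $O(B^2)$ gates.

The factor $e^{-i\tau\theta_a}$ is a uniformly controlled gate on $k+1$ qubits. By Fact 2 it has depth $O(k+K/(k+m))$. It remains to apply
$$\exp\!\big(i(-1)^\tau u\,\theta_a\big). \tag{S1}$$
This is trivial for $\beta=0$, so assume $\beta\ge1$.

*Stage 2: an identity on the plane.* Write $a=(v,z)$, where $z$ has $2\beta$ bits and is regarded as a point of $\mathbb F_B^2$. Number the $B$ slopes in $\mathbb F_B$ from $0$ to $B-1$. Let $\ell_i(z)$ be the line through $z$ with slope number $i$. For a nonvertical line $\ell$, define the real number
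$$\sigma_{v,\ell}=\sum_{z'\in\ell}\theta_{v,z'} .$$
Distinct lines through $z$ meet only at $z$. Hence the union $U(z,u)=\bigcup_{i<u}(\ell_i(z)\setminus\{z\})$ is disjoint, and
$$u\,\theta_{v,z}=\sum_{i<u}\sigma_{v,\ell_i(z)}-\sum_{z'\in U(z,u)}\theta_{v,z'} . \tag{S2}$$
Each of the $B^2$ nonvertical lines and each of the $B^2$ points occurs at most once on the right. Therefore
$$u\,\theta_{v,z}=\sum_{j=1}^{2B^2}c_j(z,u)\,\omega_j(v),\qquad c_j(z,u)\in\{0,1\}. \tag{S3}$$
Here $\omega_j(v)$ is $\sigma_{v,\ell}$ for a line $\ell$ and $-\theta_{v,z'}$ for a point $z'$. The coefficient $c_j$ records whether that line or point occurs in Eq. (S2).

*Stage 3: the circuit.* Let $R_j$ apply the phase $\exp(i(-1)^\tau\omega_j(v)/2)$. Let $X_j$ replace $\tau$ by $\tau\oplus c_j(z,u)$. The product $X_jR_j^\dagger X_jR_j$ is diagonal, with phase
$$\exp\!\Big(\tfrac i2\big[(-1)^\tau-(-1)^{\tau\oplus c_j}\big]\omega_j(v)\Big)=\exp\!\big(i(-1)^\tau c_j\,\omega_j(v)\big).$$
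By Eq. (S3), the product over all $j$ is exactly Eq. (S1).

Each $X_j$ acts on $3\beta+1$ qubits and costs $O(B^6)$ gates by Fact 4. Each $R_j$ is a uniformly controlled gate on $k-2\beta+1\ge7k/8$ qubits, so Fact 2 gives depth $O\big(k+\frac{K}{B^2(k+m)}\big)$. Summing over the $2B^2$ terms gives depth
$$O\!\left(B^8+kB^2+\frac K{k+m}\right).$$
Since $B\le K^{1/16}$, the first two terms are $O(\sqrt K)$. Ancillas enter only through Fact 2, so $m=0$ is allowed. $\square$

## IV. In-place preparation

*Proof of Lemma 7.* Put $J=\lfloor n/(4k)\rfloor\ge1$, so that $4kJ\le n\le8kJ$. Let $\boxplus$ be the operation of Lemma 6 on $k$-bit words.

*Choice of basis.* Choose pairs $(f_j,g_j)$ of linear maps $\mathbb F_2^n\to\mathbb F_2^k$, for $j=1,\dots,J$, with two properties:

1. There is a table $E_j$ such that $h_j(x)=f_j(x)\boxplus E_j(g_j(x))$ is injective on $S$.
2. All $2kJ\le n/2$ coordinate forms are linearly independent.

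The pairs can be chosen one at a time. A random pair has the first property with probability greater than $1/2$, by Lemma 2. It creates a linear dependence with probability at most $\sum_{i<2kJ}2^{i-n}<2^{-n/2}<1/2$. A suitable pair therefore exists at every step.

Extend these forms to a basis. The number of added forms lies between $2kJ$ and $6kJ$. Divide them into maps $r_1,\dots,r_J$, each with between $2k$ and $6k$ output bits. The linear map
$$Ax=\big(f_j(x),g_j(x),r_j(x)\big)_{j=1}^J$$
is invertible. Divide the $n$ output qubits accordingly into $J$ cells $(\mathsf F_j,\mathsf G_j,\mathsf R_j)$.

Give each cell $\lfloor m/J\rfloor$ ancillas. We have
$$k+\lfloor m/J\rfloor\ge \frac k2+\frac{4km}n\ge \frac{kQ}{2n}.$$
By Lemma 6, a lookup within one cell therefore has depth $O(\Delta)$, where
$$\Delta=\sqrt d+\frac{nd}{Qk}.$$
Different cells run in parallel. A lookup into a zero register simply writes the table entry.

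*Circuit.* We describe the action on the term with amplitude $\psi_x$.

1. Prepare $\sum_x\psi_x|h_1(x)\rangle$ in $\mathsf F_1$ by Fact 1.
2. Copy $\mathsf F_1$ to the first $k$ qubits of every $\mathsf R_j$.
3. In each cell, use this copy as the address. Write $g_j(x)$ into $\mathsf G_j$ and, for $j\ge2$, write $h_j(x)$ into $\mathsf F_j$. The tables exist because $h_1$ is injective on $S$.
4. Undo step 2. Cell $j$ now holds $(h_j(x),g_j(x),0)$.
5. In each cell, use $\mathsf F_j$ as the address and write $r_j(x)$ into $\mathsf R_j$. The table exists because $h_j$ is injective on $S$.
6. In each cell, use $\mathsf G_j$ as the address and subtract $E_j(g_j(x))$ from $\mathsf F_j$. Cell $j$ now holds $(f_j(x),g_j(x),r_j(x))$.
7. The state is now $\sum_x\psi_x|Ax\rangle$. Apply $A^{-1}$ with $O(n^2)$ CNOT gates, obtained by Gaussian elimination.

Steps 1, 3, 5 and 6 have depth $O(\Delta)$. Steps 2 and 4 have depth $O(\log n)$. The total is $O(n^2+\Delta)$. $\square$

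## V. Upper bound in Theorem 1

Put $C_1=2C_0+1$. There are three cases.

*Case 1: $d\ge Q^{20}$.* Let $s=\min(d,\lfloor2^{n/5}\rfloor)$. Since $d\le2^n$, we have $s\ge\lfloor d^{1/5}\rfloor\ge Q^4$ and $\log s=\Theta(L)$. For large $n$ we also have $\lceil\log s\rceil+2\le n/4$. Lemma 7 and the second bound of Lemma 1 give
$$T(n,d,m)=O\!\left(\frac ds\Big[n^2+\sqrt s+\log^2Q+\frac{ns}{Q\log s}\Big]\right).$$
The first three terms in the bracket are $O(\sqrt s)$, while the last is at least $s^{3/4}/\log s$. Hence $T(n,d,m)=O(nd/(QL))$.

In the remaining cases $d<Q^{20}$, so $L\le21\log Q$.

*Case 2: $d<Q^{20}$ and $m<C_1n$.* Here $Q=\Theta(n)$ and $L=\Theta(\log n)$, so the claimed depth is $O(\log n+d/\log n)$. We use no ancillas. If $d\le n^{1/3}$, apply Lemma 5. Otherwise take $s=\lfloor n^{1/3}\rfloor$. Lemmas 1 and 5 give
$$T(n,d,0)=O\!\left(\frac ds\Big[\frac s{\log n}+\log^2n\Big]\right)=O\!\left(\frac d{\log n}\right).$$

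*Case 3: $d<Q^{20}$ and $m\ge C_1n$.* Put
$$\mu=\frac{m-1}{2C_0}\ge n,\qquad s=\left\lfloor\frac{\mu\log^2\mu}n\right\rfloor .$$
Then $\mu=\Theta(Q)$, $s\ge2$, and $\mu\le ns\le\mu\log^2\mu$. Consequently
$$C_0\Big(n+\frac{ns}{\log^2(ns)}\Big)\le2C_0\mu=m-1 .$$
If $s\ge d$, Theorem 2 applies directly, because $x/\log^2x$ increases for $x\ge8$. If $s<d$, Theorem 2 gives $T(n,s,m-1)=O(\log Q)$. The first bound of Lemma 1 then yields
$$T(n,d,m)=O\!\left(\frac ds\log Q\right)=O\!\left(\frac{nd}{Q\log Q}\right)=O\!\left(\frac{nd}{QL}\right).\qquad\square$$

## VI. Circuit depth lower bound

Lemma 3 of Ref. [1] states that $T(n,d,m)=\Omega(L)$ for $d\ge2$ and any $m$. The second term follows from the size bound of Ref. [6], as noted in Ref. [7]. We include the argument to cover the whole range of $d$.

Put $G=Q\,T(n,d,m)$. Every $d$-sparse state is prepared by a sequence of $G$ two-qubit gates, where identity gates are allowed. We show that $G=\Omega(nd/L)$. We may assume $G<nd$, and hence also $Q<nd$.

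Suppose $d\le2^{n/2}$. There are at least $(2^n/d)^d\ge2^{nd/2}$ uniform superpositions of $d$ basis states. Any two are at Euclidean distance at least $\sqrt{2/d}$. Round each gate to a net in $U(4)$ of operator-norm radius $1/(2G\sqrt d)$ and size $(nd)^{O(1)}$. The output moves by at most $1/(2\sqrt d)$, so different states have different rounded circuits. Counting gate positions as well, there are $(nd)^{O(G)}$ rounded circuits. Thus $GL=\Omega(nd)$.

Suppose $d>2^{n/2}$. Then $nd/L\le2d$. The states on a fixed support of size $d$ form a sphere of dimension $2d-1$. This sphere is covered by finitely many smooth images of $U(4)^G$, one for each placement of the gates. Hence $16G\ge2d-1$.

In both cases $T(n,d,m)=\Omega(nd/(QL))$, which completes the proof of Theorem 1. $\square$

## VII. QRAMs and Hamiltonian simulation

*Proof of Theorem 3.* Apply Lemma 2, with $\boxplus=\oplus$, to the set $S$ on which $\mathcal D$ is nonzero. For each $x\in S$, store the key and word $(x,\mathcal D(x))$ at address $h(x)$.

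On an arbitrary input $x$, compute $h(x)$ and read the stored pair. Add its word to $y$ if its key equals $x$, and then uncompute. For $x\notin S$, either the key differs from $x$ or the word is zero, so the map is correct on all inputs. There are $O(1)$ table lookups. As in the proof of Theorem 2, the remaining steps take depth $O(L)$ and $O(n)$ ancillas.

With Lemma 4 for the lookups, the circuit has depth $O(L)$ and uses $O(n+nd/L^2)$ ancillas. If $d<Q^{20}$, choose $s$ as in Case 3 of Sec. V, with $C_0$ enlarged to cover this circuit. If $s\ge d$, we are done. Otherwise $\mathcal D$ is the XOR of $\lceil d/s\rceil$ functions that are $s$-sparse. Applying them in turn takes depth $O((d/s)\log Q)=O(nd/(mL))$.

If $d\ge Q^{20}$, use Lemma 6 instead. Divide each stored entry into $O(n/k)$ pieces of at most $k$ bits. Give each piece a zero target register, its own copy of the address, and $\Omega(mk/n)$ ancillas. The pieces are read in parallel, in depth $O(\sqrt d+nd/(mk))$. Since $k=\Theta(L)$ and $m\le d^{1/20}$, this is $O(nd/(mL))$. $\square$

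*Proof of Theorem 4.* We may assume $m=O(nP)$. Define
$$|\Gamma\rangle=\sum_p\sqrt{\alpha_p/\alpha}\,|p\rangle,\qquad \mathrm{select}=\sum_p|p\rangle\langle p|\otimes V_p,\qquad W=(2|\Gamma\rangle\langle\Gamma|-I)\,\mathrm{select},$$
with $V_p=I$ for unused indices. Qubitization [21] simulates $e^{-iHt}$ to precision $\varepsilon$, with failure probability $O(\varepsilon)$, using $O(\alpha t+\log(1/\varepsilon))$ single-qubit gates and controlled applications of $W^{\pm1}$.

A signed Pauli string has a description of $2n+1$ bits. Pad the index $p$ to $2n$ bits and load this description by Theorem 3. Apply the indicated single-qubit Pauli gates and sign in constant depth, and then unload the description. An extra control only needs to be copied to these $n+1$ gates.

The controlled reflection about $|\Gamma\rangle$ is implemented as in Sec. I, using Facts 1 and 3. Its depth is $O(\log(nP)+P/m)$. Since $\log(nP)=O(n)$, each controlled $W^{\pm1}$ has depth $O\big(\log(nP)+nP/(m\log(nP))\big)$. $\square$
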